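\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Bh}{\boldsymbol{h}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\By}{\boldsymbol{y}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\Bm}{\boldsymbol{m}}
\newcommand{\Bpi}{\boldsymbol{\pi}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mK}{\mathscr{K}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
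\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{\bfseries Convergence of Principal Manifold Estimation\\
via the Parallelogram Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal manifold estimation (PME) fits a low-dimensional manifold to a
distribution by minimizing a mean squared distance plus a Hessian penalty.
Meng and Perez recently proved that, under a basin-of-attraction condition and
a uniqueness condition on projections, the projection-adaptation algorithm for
PME converges to a minimizer up to isometries of the template. However, their
proof is long, in part because it finds compactness in one topology while the
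loss is continuous only in another. In this article, we give a short,
self-contained proof. The parallelogram law shows that every step of the
algorithm lands in one fixed norm-compact subset of the Sobolev space $H^2$.
The loss is continuous on this set, and the theorem follows from one passage to
the limit, without weak convergence, lower semicontinuity, or a closed-graph
argument. The proof needs weaker hypotheses and improves uniform convergence to
convergence in $H^2$. The same compactness lemma yields the existence of
principal manifolds and the consistency of their empirical versions.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textit{Manifold learning} looks for low-dimensional structure in data observed
in a high-dimensional \textit{ambient space} $\R^D$. Some methods return only
low-dimensional coordinates, whereas others return a curve or surface in $\R^D$
that passes near the data. \textit{Principal manifold estimation} (PME) is of
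the second kind. It represents the fitted manifold as the image of a map
$\Bf:\M\to\R^D$ on a prescribed \textit{template} $\M$, such as an interval, a
circle, or a sphere.

The map $\Bf$ is usually computed by the \textit{projection-adaptation (PA)
algorithm}, which alternately projects the data onto the current fit and refits
the map by penalized regression. \citet[Theorem~3.4]{mp} proved that this
algorithm converges under suitable conditions, and we know of no other proof of
their theorem. This article gives a simpler one. It also reproves the other two
foundational results of that work, namely existence and consistency.

\subsection{Overview of Principal Manifold Estimation}

The subject begins with the \textit{principal curves} of \citet{hs}, which are
critical points of the mean squared distance from a random vector $\BX$ to a
curve. \citet{kegl} obtain a well-posed minimization problem by controlling the
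length of the curve. \citet{smola} use Hilbert space penalties, propose the PA
algorithm, and derive uniform convergence bounds from covering numbers.
\citet{me} take the penalty to be the squared $L^2$ norm of the Hessian, which
leads to the loss
\begin{equation}\label{eq:loss}
  \LL(\Bf):=\E\Big\{\min_{\Bm\in\M}\norm{\BX-\Bf(\Bm)}^2\Big\}+\RR(\Bf),
  \qquad
  \RR(\Bf):=\lambda\,\norm{\nabla^2\Bf}_{L^2}^2,
\end{equation}
with tuning parameter $\lambda>0$. For Euclidean templates, \citet{khk} prove
existence and consistency in a related problem that controls a full Sobolev
norm.

\citet{mp} formulate \eqref{eq:loss} on compact Riemannian templates. Their
convergence proof follows the closed-map scheme associated with
\citet{zangwill}. They extract a subsequence of iterates that converges
uniformly and weakly in $H^2$, and they identify the loss at its limit by two
separate inequalities (their Lemma~I.11). They repeat this for the successors
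of those iterates. They then connect the two limits by a closed-graph property
of the update, whose proof takes a further weak-compactness argument (their
Lemma~I.10).

In finite dimensions there is a shorter argument for algorithms that minimize
successive upper bounds \citep[Theorem~1 and Corollary~1]{rhl}. It assumes a
jointly continuous upper bound and a compact sublevel set, and neither natural
norm provides both for \eqref{eq:loss}. The penalty is discontinuous in the
supremum norm, while sublevel sets are in general not compact in the $H^2$ norm.

\subsection{Contributions}

\subsubsection{A Single Compact Set}

Our main observation is that the algorithm visits only a small part of a
sublevel set. If the data and the admissible maps are bounded by $\Upsilon$,
then any two maps $\Bf$ and $\Bh$ returned by PA steps satisfy
\begin{equation}\label{eq:reverse}
  \lambda\,\norm{\nabla^2(\Bf-\Bh)}_{L^2}^2\le 8\Upsilon\,\norm{\Bf-\Bh}_{C},
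\end{equation}
where $\norm{\cdot}_C$ is the supremum norm. The two steps may start from
different maps and use different data. Thus, the two topologies agree on the
outputs of the algorithm, and all outputs lie in one $H^2$-compact set $\mK$
(Lemma~\ref{lem:compact}).

We obtain \eqref{eq:reverse} by comparing $\Bf$ and $\Bh$ with their midpoint
and applying the parallelogram law. This device is familiar from the Hilbert
projection theorem, and \citet{be} add two optimality inequalities in a similar
way to prove the stability of kernel methods with convex losses. Here it
produces compactness, and the fitting error need not be convex.

\subsubsection{Convergence of the PA Algorithm}

On $\mK$, the limiting argument of \citet{rhl} becomes available, and the
lemmas of \citet{mp} on closed graphs and limiting losses become unnecessary.
We retain three elementary observations from their proof: the Lipschitz bound
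for the fitting error, the descent property, and the convergence of unique
projections (their Lemmas~I.2 and I.6--I.8). Each is proved where it is used.
The resulting Theorem~\ref{thm:main} contains their theorem. It gives
convergence in $H^2$, and it requires unique projections only almost everywhere
and only at one accumulation point.

\subsubsection{Existence and Consistency}

The existence of a minimizer is a special case of Lemma~\ref{lem:compact}.
Since $\mK$ also contains every empirical minimizer, consistency follows from
the usual uniform law of large numbers, as in the treatment of $k$-means by
\citet{pollard}. The well-separation hypothesis of \citet[Theorem~4.1]{mp} is
not needed.

\subsubsection{Direct Proofs of the Preliminaries}

The argument rests on two classical facts, the compact embedding of $H^2$ into
the continuous maps and the existence of measurable projections. We prove both.
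For the embedding, one average of second differences along geodesics replaces
the norm comparison, Sobolev extension operators, and H\"older estimates of
\citet[Appendices~D.5 and I.1]{mp}. It combines Sobolev's method of averaging
over a cone \citep[Chapter~4]{af} with the Steklov means of approximation
theory \citep[Chapter~6]{dl}. For the projections, we transport the
tie-breaking idea of \citet{hs} to $\M$ through the Cantor set, a standard
device that avoids a general selection theorem.

\subsubsection{Notation and Paper Organization}

We write $\norm{\cdot}$ for the Euclidean norm. The parameter $\lambda>0$ is
fixed and is omitted from subscripts. Section~\ref{sec:prelim} sets up the
function spaces. Section~\ref{sec:pme} states the compactness lemma and the
existence and convergence theorems. Section~\ref{sec:empirical} treats
consistency, and Section~\ref{sec:conclusion} concludes. The proofs are in
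Appendix~\ref{app:proofs}.

\section{Mathematical Preliminaries}\label{sec:prelim}

This section recalls the setting of \citet{mp}.

\subsection{Template Manifolds}

The following assumption is in force throughout.

\begin{assumption}\label{as:template}
$(\M,g)$ is a compact smooth Riemannian manifold of dimension $d\in\{1,2,3\}$,
possibly with smooth boundary.
\end{assumption}

\noindent We do not need connectedness, orientability, or the restriction $d<D$.

\subsection{Sobolev Spaces on Riemannian Manifolds}

Let $C(\M)$ be the space of continuous maps $\M\to\R^D$, with norm
$\norm{\Bf}_C:=\max_{\Bm}\norm{\Bf(\Bm)}$. For a smooth map $\Bf$, let
$\nabla^2\Bf$ be its componentwise Riemannian Hessian, with pointwise
Hilbert--Schmidt norm $|\nabla^2\Bf|_g$. All $L^2$ norms refer to the
Riemannian volume $\vol_g$. The Hilbert space $H^2(\M)$ is the completion of
$C^\infty(\M;\R^D)$ in the norm
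\[
  \norm{\Bf}_{H^2}:=\big(\norm{\Bf}_{L^2}^2+\norm{\nabla^2\Bf}_{L^2}^2\big)^{1/2}.
\]
As usual, its elements are identified with $L^2$ maps, whose Hessians are taken
in the sense of distributions on the interior of $\M$. For
$\mathscr A\subseteq H^2(\M)$, put
$\dist_{H^2}(\Bf,\mathscr A):=\inf_{\Bh\in\mathscr A}\norm{\Bf-\Bh}_{H^2}$.

\begin{theorem}[Rellich--Kondrachov]\label{thm:rk}
Every element of $H^2(\M)$ has a continuous representative, and the resulting
inclusion $H^2(\M)\to C(\M)$ is a compact linear operator.
\end{theorem}

\noindent In particular, convergence in $H^2$ implies uniform convergence.
Theorem~\ref{thm:rk} is usually stated for the Sobolev norm that also includes
the gradient \citep[Chapter~2]{aubin}. Appendix~\ref{app:prelim} proves it
directly for the norm above.

\subsection{Projection Indices}

A \textit{projection index} of $\Bf\in C(\M)$ is a Borel map
$\Bpi_{\Bf}:\R^D\to\M$ such that
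\[
  \Bpi_{\Bf}(\Bx)\in\argmin_{\Bm\in\M}\norm{\Bx-\Bf(\Bm)}
  \quad\text{for every }\Bx\in\R^D.
\]

\begin{lemma}\label{lem:index}
Every $\Bf\in C(\M)$ has a projection index.
\end{lemma}

\noindent From now on, an arbitrary projection index is fixed for each $\Bf$.

\section{Principal Manifold Estimation}\label{sec:pme}

Let $\BX$ have a compactly supported distribution $\PP$, and let
$\Upsilon<\infty$ satisfy $\norm{\Bx}\le\Upsilon$ on its support. The
admissible maps form the set
\[
  \mF:=\{\Bf\in H^2(\M):\norm{\Bf}_C\le\Upsilon\},
\]
which is convex, contains $\boldsymbol 0$, and is closed in $H^2(\M)$.

\subsection{Principal Manifolds via Minimization}

A \textit{principal manifold} is the image of a minimizer of $\LL$ over $\mF$.
We isolate the one property of the fitting error that is needed for
compactness. If $\Bx,\boldsymbol a,\boldsymbol b\in\R^D$ have norm at most
$\Upsilon$, then
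\[
  \big|\,\norm{\Bx-\boldsymbol a}^2-\norm{\Bx-\boldsymbol b}^2\big|
  =|\langle\boldsymbol b-\boldsymbol a,\,2\Bx-\boldsymbol a-\boldsymbol b\rangle|
  \le4\Upsilon\norm{\boldsymbol a-\boldsymbol b}.
\]
Minima and expectations preserve this bound. Hence,
\begin{equation}\label{eq:lip}
  |\DD(\Bf)-\DD(\Bu)|\le4\Upsilon\norm{\Bf-\Bu}_C
  \quad\text{for all }\Bf,\Bu\in\mF
\end{equation}
holds for $\DD(\Bf)=\E\min_{\Bm}\norm{\BX-\Bf(\Bm)}^2$, and also for
$\DD(\Bf)=\E\norm{\BX-\Bf(\Bpi(\BX))}^2$ with any Borel map $\Bpi:\R^D\to\M$.
Whenever \eqref{eq:lip} holds, $\DD+\RR$ is continuous on $\mF$ in the $H^2$
norm.

\begin{lemma}\label{lem:compact}
There is an $H^2$-compact set $\mK\subseteq\mF$, depending only on $(\M,g)$,
$D$, $\Upsilon$, and $\lambda$, such that
\[
  \emptyset\ne\argmin_{\Bf\in\mF}\,\{\DD(\Bf)+\RR(\Bf)\}\subseteq\mK
\]
for every $\DD:\mF\to[0,\infty)$ satisfying \eqref{eq:lip}. Any
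$\Bf,\Bh\in\mK$ satisfy \eqref{eq:reverse}, so uniform convergence and $H^2$
convergence coincide on $\mK$.
\end{lemma}

\noindent The first choice of $\DD$ above gives Theorem~3.1 of \citet{mp}.

\begin{theorem}\label{thm:existence}
The set $\mS:=\argmin_{\Bf\in\mF}\LL(\Bf)$ is nonempty and is contained in
$\mK$.
\end{theorem}

Composition with an isometry of $(\M,g)$ changes neither the image of a map nor
its penalty. Therefore, $\LL$ is constant on each \textit{orbit}
$[\Bf]:=\{\Bf\circ\phi:\phi\in\Isom(\M,g)\}$. Orbits are compared by
\[
  d_{\mathrm{iso}}([\Bf],[\Bh]):=\inf_{\phi\in\Isom(\M,g)}\norm{\Bf-\Bh\circ\phi}_C .
\]
By Theorem~\ref{thm:rk}, this is at most a constant multiple of
$\dist_{H^2}(\Bf,[\Bh])$.

\subsection{Projection-Adaptation Algorithm}

For $\Bf,\Bh\in\mF$, define
\[
  \QQ(\Bf\mid\Bh):=\E\big\{\norm{\BX-\Bf(\Bpi_{\Bh}(\BX))}^2\big\}+\RR(\Bf),
  \qquad
  \TT(\Bh):=\argmin_{\Bf\in\mF}\QQ(\Bf\mid\Bh).
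\]
By the definition of a projection index,
\begin{equation}\label{eq:major}
  \LL(\Bf)=\QQ(\Bf\mid\Bf)\le\QQ(\Bf\mid\Bh).
\end{equation}
Starting from $\Bf^{(0)}\in\mF$, the PA algorithm selects
\begin{equation}\label{eq:pa}
  \Bf^{(n+1)}\in\TT(\Bf^{(n)}),\qquad n=0,1,2,\ldots.
\end{equation}
Lemma~\ref{lem:compact}, with the second choice of $\DD$, gives
$\emptyset\ne\TT(\Bh)\subseteq\mK$. Thus, the algorithm is well defined,
$\Bf^{(n)}\in\mK$ for all $n\ge1$, and the iterates have accumulation points.
The convergence theorem uses two further assumptions.

\begin{assumption}\label{as:basin}
There are a set $\mU\subseteq\mF$ and a minimizer $\Bf^*\in\mS\cap\mU$ such
that:
\begin{enumerate}[label=(\roman*)]
  \item $\mU$ is closed in the supremum norm, and $\TT(\Bh)\subseteq\mU$
        whenever $\Bh\in\mU$;
  \item $\mS\cap\mU\subseteq[\Bf^*]$;
  \item every $\Bh\in\mU$ with $\Bh\in\TT(\Bh)$ belongs to $[\Bf^*]$.
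\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:unique}
Some uniform accumulation point $\Bh$ of the iterates has the property that
$\Bm\mapsto\norm{\Bx-\Bh(\Bm)}$ has a unique minimizer for $\PP$-almost every
$\Bx$.
\end{assumption}

\noindent Assumption~\ref{as:basin} is Assumption~3 of \citet{mp}, without the
requirement that $\mU$ be a union of orbits. Their Assumption~4 asks for a
unique minimizer at every uniform accumulation point and every $\Bx$ in the
support of $\PP$. Since accumulation points exist, it implies
Assumption~\ref{as:unique}. The following result therefore contains their
Theorem~3.4.

\begin{theorem}\label{thm:main}
Let $\{\Bf^{(n)}\}$ be generated by \eqref{eq:pa}. Suppose that
Assumptions~\ref{as:basin} and~\ref{as:unique} hold and that
$\Bf^{(0)}\in\mU$. Then, as $n\to\infty$,
\[
  \LL(\Bf^{(n)})\to\LL(\Bf^*)
  \qquad\text{and}\qquad
  \dist_{H^2}(\Bf^{(n)},[\Bf^*])\to0.
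\]
In particular, $d_{\mathrm{iso}}([\Bf^{(n)}],[\Bf^*])\to0$.
\end{theorem}

\section{Empirical Version}\label{sec:empirical}

Let $\BX_1,\BX_2,\ldots$ be independent with distribution $\PP$, and let
$\LL_N$ be the loss \eqref{eq:loss} with the expectation replaced by the
average over $\BX_1,\ldots,\BX_N$. Almost surely, all observations have norm at
most $\Upsilon$. Section~\ref{sec:pme} then applies to the empirical
distribution, with the same set $\mK$ for every sample and every $N$.

\begin{theorem}\label{thm:consistency}
For any choice of $\Bf_N^*\in\argmin_{\Bf\in\mF}\LL_N(\Bf)$, we have
$\dist_{H^2}(\Bf_N^*,\mS)\to0$ as $N\to\infty$, both almost surely and in outer
probability. If $\mS=[\Bf^*]$, then
$d_{\mathrm{iso}}([\Bf_N^*],[\Bf^*])\to0$ in the same senses.
\end{theorem}

\noindent This contains Theorem~4.1 of \citet{mp}.

\section{Conclusion and Future Research}\label{sec:conclusion}

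Population minimizers, empirical minimizers, and PA updates all minimize the
same quadratic penalty plus a term with the same Lipschitz bound. This places
them in a single compact subset of $H^2(\M)$, where existence, convergence, and
consistency reduce to statements about continuous functions.

Two questions remain. First, Assumption~\ref{as:basin} is inherited from
\citet{mp} and is what turns a fixed point into a global minimizer. It would be
useful to derive it from conditions on $\PP$ that can be checked. Second,
compactness gives no rate of convergence. A rate would seem to require
quantitative information on the growth of $\LL$ near the minimizing orbit.

\appendix

\section{Mathematical Proofs}\label{app:proofs}

\subsection{Proofs of the Results in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rk}}]
We approximate the inclusion by averaging operators. Below, $c$ denotes a
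positive constant that may change from line to line and does not depend on
$\Bm$, $t$, $r$, or the maps involved.

\medskip\noindent\underline{Step 1: Averaging along geodesics.}
If $\partial\M\ne\emptyset$, extend $g$ to the double of $\M$, so that the
exponential map is defined everywhere. Choose a smooth vector field $Z$ on $\M$
that equals twice the inward unit normal on $\partial\M$; take $Z=0$ if there
is no boundary. Let $V_{\Bm}$ be a random vector in $T_{\Bm}\M$ with density
proportional to $(1-|v-Z(\Bm)|_g)_+$.

These vectors are uniformly bounded, and at boundary points their inward normal
component is at least $1$. By compactness, there is $t_0>0$ such that
$\exp_{\Bm}(tV_{\Bm})\in\M$ for all $\Bm\in\M$ and $0\le t\le t_0$. Indeed, for
a short uniform time, the geodesics that start in a thin collar of $\partial\M$
move away from the boundary, and the others cannot reach it.

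Fix $\rho>0$ so that each $\exp_{\Bm}$ is injective on the ball of radius
$\rho$, with Jacobian $J_{\Bm}\ge1/2$ there, and decrease $t_0$ so that
$t_0(1+\max|Z|_g)<\rho$. For $0<t\le t_0$, the density of
$\exp_{\Bm}(tV_{\Bm})$ with respect to $\vol_g$ is
\[
  k_t(\Bm,\By)=\frac{c\,(1-|w/t-Z(\Bm)|_g)_+}{t^d\,J_{\Bm}(w)}
  \quad\text{if }\By=\exp_{\Bm}w\text{ with }|w|_g<\rho,
\]
and zero otherwise. It is continuous on $\M\times\M$ and is at most $ct^{-d}$.
For a scalar- or vector-valued $u\in L^2(\M)$, set
\[
  A_tu(\Bm):=\E\,u\big(\exp_{\Bm}(tV_{\Bm})\big)
  =\int_{\M}k_t(\Bm,\By)\,u(\By)\,d\vol_g(\By).
\]
Jensen's inequality and the bound on $k_t$ give
\begin{equation}\label{eq:At}
  \norm{A_tu}_C\le c\,t^{-d/2}\norm{u}_{L^2}.
\end{equation}
Since $k_t$ is uniformly continuous, $A_t$ maps the unit ball of $L^2(\M)$ to
an equicontinuous family. Hence, $A_t:L^2(\M)\to C(\M)$ is compact by the
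Arzel\`a--Ascoli theorem.

\medskip\noindent\underline{Step 2: Second differences.}
Let $\Bf$ be smooth and $0<r\le t_0/2$. Along the geodesic
$\gamma(t)=\exp_{\Bm}(tV_{\Bm})$, we have
$(\Bf\circ\gamma)''=\nabla^2\Bf(\dot\gamma,\dot\gamma)$. Taylor's formula gives
\[
  \Bf(\Bm)-2\Bf(\gamma(r))+\Bf(\gamma(2r))
  =\int_0^{2r}\min\{t,2r-t\}\,\nabla^2\Bf\big(\dot\gamma(t),\dot\gamma(t)\big)\,dt .
\]
The integrand has norm at most $c\,t\,|\nabla^2\Bf|_g(\gamma(t))$. Take
expectations and apply \eqref{eq:At} to $u=|\nabla^2\Bf|_g$. Because $d<4$,
\begin{equation}\label{eq:approx}
  \norm{\Bf-(2A_r-A_{2r})\Bf}_C
  \le c\,\norm{\nabla^2\Bf}_{L^2}\int_0^{2r}t^{1-d/2}\,dt
  \le c\,r^{2-d/2}\norm{\nabla^2\Bf}_{L^2}.
\end{equation}
For one fixed $r$, \eqref{eq:At} and \eqref{eq:approx} yield
$\norm{\Bf}_C\le c\norm{\Bf}_{H^2}$. Thus, smooth maps that converge in
$H^2(\M)$ converge uniformly. This provides the continuous representative and
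extends \eqref{eq:approx} to all of $H^2(\M)$. Letting $r\to0$ shows that the
inclusion is the limit, in operator norm, of the compact operators
$2A_r-A_{2r}$. It is therefore compact.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:index}}]
Every nonempty compact metrizable space is a continuous image of the Cantor set
$K\subseteq[0,1]$ \citep[Theorem~4.18]{kechris}. Let $\psi:K\to\M$ be a
continuous surjection, and let $\tau(\Bx)$ be the smallest minimizer of
$t\mapsto\norm{\Bx-\Bf(\psi(t))}$ on $K$. For $a\in[0,1]$, we have
$\tau(\Bx)\le a$ exactly when $\Bx$ is at the same distance from the two
compact sets $\Bf(\psi(K\cap[0,a]))$ and $\Bf(\M)$. This is a closed condition
on $\Bx$. Hence, $\tau$ is Borel, and $\psi\circ\tau$ is a projection index.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:pme}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:compact}}]
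For $\varepsilon\ge0$, let $\mK_\varepsilon$ be the set of all $\Bf\in\mF$ such
that
\begin{equation}\label{eq:K}
  \RR(\Bf)\le\RR(\Bu)+4\Upsilon\norm{\Bf-\Bu}_C+\varepsilon
  \quad\text{for every }\Bu\in\mF,
\end{equation}
and put $\mK:=\mK_0$. These sets are closed in $H^2(\M)$. By \eqref{eq:lip},
$\mK_\varepsilon$ contains every $\Bf\in\mF$ at which $\DD+\RR$ is within
$\varepsilon$ of its infimum. In particular, $\mK$ contains every minimizer.

Let $\Bf\in\mK_\varepsilon$ and $\Bh\in\mK_{\varepsilon'}$. Apply \eqref{eq:K}
to each with $\Bu=(\Bf+\Bh)/2\in\mF$, and add. The parallelogram law gives
\begin{equation}\label{eq:par}
  \tfrac12\RR(\Bf-\Bh)=\RR(\Bf)+\RR(\Bh)-2\RR(\Bu)
  \le4\Upsilon\norm{\Bf-\Bh}_C+\varepsilon+\varepsilon'.
\end{equation}
For $\varepsilon=\varepsilon'=0$, this is \eqref{eq:reverse}.

Now let $\Bf_j\in\mK_{\varepsilon_j}$ with $\varepsilon_j\to0$. We have
$\norm{\Bf_j}_C\le\Upsilon$, and \eqref{eq:K} with $\Bu=\boldsymbol 0$ gives
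$\RR(\Bf_j)\le4\Upsilon^2+\varepsilon_j$. So $\{\Bf_j\}$ is bounded in
$H^2(\M)$, and by Theorem~\ref{thm:rk} it has a uniformly Cauchy subsequence.
By \eqref{eq:par}, this subsequence is Cauchy in $H^2(\M)$, and so it converges
in $H^2(\M)$ to a point of $\mF$.

Taking $\varepsilon_j=0$ shows that $\mK$ is compact. Taking a minimizing
sequence for the continuous functional $\DD+\RR$ shows that its infimum is
attained.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By \eqref{eq:major} and \eqref{eq:pa},
\begin{equation}\label{eq:chain}
  \LL(\Bf^{(n+1)})\le\QQ(\Bf^{(n+1)}\mid\Bf^{(n)})\le\QQ(\Bu\mid\Bf^{(n)})
  \quad\text{for every }\Bu\in\mF.
\end{equation}
The choice $\Bu=\Bf^{(n)}$ shows that $\LL(\Bf^{(n)})$ decreases to a limit
$\ell\ge0$. For $n\ge1$, the iterates lie in $\mK\cap\mU$, which is
$H^2$-compact by Lemma~\ref{lem:compact} and Assumption~\ref{as:basin}(i).
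Their uniform and $H^2$ accumulation points are therefore the same. Each of
these points lies in $\mU$ and, by continuity of $\LL$, has loss $\ell$.

Let $\Bh=\lim_k\Bf^{(n_k)}$ be the accumulation point in
Assumption~\ref{as:unique}. Fix $\Bx$ for which $\norm{\Bx-\Bh(\cdot)}$ has a
unique minimizer, and write $\Bm_k:=\Bpi_{\Bf^{(n_k)}}(\Bx)$. Then
\[
  \norm{\Bx-\Bf^{(n_k)}(\Bm_k)}\le\norm{\Bx-\Bf^{(n_k)}(\Bpi_{\Bh}(\Bx))}.
\]
By uniform convergence, every accumulation point of $\{\Bm_k\}$ minimizes
$\norm{\Bx-\Bh(\cdot)}$. Since $\M$ is compact, $\Bm_k\to\Bpi_{\Bh}(\Bx)$. This
holds for $\PP$-almost every $\Bx$, so bounded convergence gives
$\QQ(\Bu\mid\Bf^{(n_k)})\to\QQ(\Bu\mid\Bh)$ for each $\Bu\in\mF$. Passing to
the limit in \eqref{eq:chain} along $n=n_k$, we obtain
\[
  \QQ(\Bh\mid\Bh)=\LL(\Bh)=\ell\le\QQ(\Bu\mid\Bh)
  \quad\text{for every }\Bu\in\mF.
\]
Thus, $\Bh\in\TT(\Bh)$. Assumption~\ref{as:basin}(iii) gives $\Bh\in[\Bf^*]$,
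and hence $\ell=\LL(\Bf^*)$.

Every accumulation point now belongs to $\mS\cap\mU$, which is contained in
$[\Bf^*]$ by Assumption~\ref{as:basin}(ii). A sequence in a compact metric
space approaches the set of its accumulation points, so
$\dist_{H^2}(\Bf^{(n)},[\Bf^*])\to0$.
\end{proof}

\subsection{Proof of the Result in Section~\ref{sec:empirical}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:consistency}}]
Discard the null event on which $\norm{\BX_i}>\Upsilon$ for some $i$, and set
$\Delta_N:=\sup_{\Bf\in\mK}|\LL_N(\Bf)-\LL(\Bf)|$. By \eqref{eq:lip},
$\LL_N-\LL$ is $8\Upsilon$-Lipschitz in the supremum norm. The supremum may
thus be taken over a countable dense subset of $\mK$, so $\Delta_N$ is
measurable. The strong law of large numbers, applied at the points of a finite
$\varepsilon$-net of $\mK$, gives $\limsup_N\Delta_N\le8\Upsilon\varepsilon$
almost surely. Hence, $\Delta_N\to0$ almost surely.

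Since $\mK$ contains both $\Bf_N^*$ and $\mS$, we have
$\LL(\Bf_N^*)\le\min_{\mF}\LL+2\Delta_N$. Fix $\eta>0$. By compactness of $\mK$
and continuity of $\LL$, there is $\delta>0$ such that
$\LL(\Bf)\ge\min_{\mF}\LL+2\delta$ for every $\Bf\in\mK$ with
$\dist_{H^2}(\Bf,\mS)\ge\eta$. Consequently,
\[
  \{\dist_{H^2}(\Bf_N^*,\mS)\ge\eta\}\subseteq\{\Delta_N\ge\delta\}.
\]
The events on the right are measurable, their probabilities tend to zero, and
almost surely only finitely many of them occur. This proves both modes of
convergence.
\end{proof}

\end{document}
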